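\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{thm}[prop]{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[prop]{Definition}
\newtheorem{rmk}[prop]{Remark}

\newcommand{\del}{\partial}
\newcommand{\delb}{\bar{\partial}}
\newcommand{\N}{\nabla}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\IP}[1]{\langle #1\rangle}
\DeclareMathOperator{\Rc}{Rc}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\divg}{div}

\begin{document}

\title[Pluriclosed solitons on complex surfaces]{An elementary proof of the classification of pluriclosed solitons on complex surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Streets showed that a pluriclosed soliton on a compact complex surface is K\"ahler unless it is a steady soliton on a Hopf surface, and that every Hopf surface of class $1$ carries one. We give a short proof which uses neither the flow nor the structure theory of complex surfaces. We read off the holomorphic coordinates of the Hopf surface from the soliton potential, and we write the solitons in closed form.
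\end{abstract}

\maketitle

\section{Introduction}

Pluriclosed flow extends K\"ahler--Ricci flow to Hermitian metrics whose torsion $H=d^c\omega$ is closed. Streets and Tian \cite{ST} showed that, after a change of gauge and of time scale, it becomes the generalized Ricci flow
\begin{equation}\label{f:GRF}
\del_t g=-2\Rc+\tfrac12H^2,\qquad \del_tH=-dd^*H,
\end{equation}
where $H^2_{ij}=H_{ipq}H_j{}^{pq}$. A solution moves by scaling and by the flow of a gradient field when
\begin{equation}\label{f:soliton}
\Rc-\tfrac14H^2+\N^2f=\lambda g,\qquad d\,(d^*H+i_{\N f}H)=2\lambda H
\end{equation}
for a function $f$ and a constant $\lambda$. These solitons are the expected limits of the flow. Our purpose is to give a simpler proof of the following theorem of Streets (\cite{S} Theorem 1.1).

\begin{thm}\label{t:main}
Let $(g,f)$ be a pluriclosed soliton on a compact complex surface $(M,J)$.
\begin{enumerate}
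\item In the expanding case $\lambda<0$, the function $f$ is constant and $g$ is the K\"ahler--Einstein metric of Aubin and Yau.
\item In the shrinking case $\lambda>0$, the metric is K\"ahler, so $(g,f)$ is a K\"ahler--Ricci soliton.
\item In the steady case $\lambda=0$, either
\begin{enumerate}
\item $f$ is constant and $g$ is K\"ahler and Ricci-flat, or
\item $(M,J)$ is a minimal Hopf surface.
\end{enumerate}
\end{enumerate}
Moreover, every minimal Hopf surface of class $1$ carries a nontrivial steady pluriclosed soliton.
\end{thm}

\begin{rmk}
\begin{enumerate}
\item The last assertion includes secondary Hopf surfaces. Nontrivial means $H\neq0$. Our potentials are also nonconstant, except on those surfaces where every soliton has constant potential (Remark \ref{r:nontrivial}).

\item The classification in \cite{S} draws on an entropy formula, a parabolic estimate for a torsion potential, theorems of Pontecorvo and Demailly--P\u{a}un, Gauduchon's plurigenera theorem, and Bogomolov's theorem on surfaces of class VII. The steady case has recently been shortened. Zhang--Zhou \cite{ZZ} and Streets \cite{S2} observed that the Bakry--\'Emery tensor $\Rc+\N^2f$ is nonnegative, and applied the weighted Cheeger--Gromoll theorem. Zhang--Zhou then obtain (3b) from Kodaira's topological characterization of Hopf surfaces (\cite{K} Theorem 41). They go on to prove that the surface has class $1$ and that the soliton is unique. Our argument recovers the first of these refinements.

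\item Li--Ye \cite{LY} extend the torsion potential argument of \cite{S}. They also state that $H=0$ on every compact gradient shrinking soliton of (\ref{f:GRF}) (Theorem 3.3 of the arXiv version), which would give (2). That proof compares an identity in tensor norms with one in the norms of differential forms. As far as we can see, the two identities coincide once the factors $2!$ and $3!$ are restored, and we do not use this statement.

\item Existence is proved in \cite{S} by a Sasakian reduction and a shooting argument, with Kato's classification handling the secondary surfaces. Streets--Ustinovskiy \cite{SU} simplified the construction. They reduce the Bismut--Ricci equation to one ODE, solve it implicitly, and extend the metric across two elliptic curves.
\end{enumerate}
\end{rmk}

Our proof has three parts. First, a local computation shows that on any soliton either $d\theta$ or $d(e^{-f}\theta)$ has type $(1,1)$, where $\theta$ is the Lee form. Either alternative forces $b_1>0$ unless $g$ is K\"ahler. The weighted Bochner formula, used as in \cite{ZZ}, then excludes non-K\"ahler shrinking solitons, and in the steady case splits the universal cover as $\R\times N$.

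Second, we identify this cover directly. Let $t$ be the coordinate on $\R$. If $f$ is nonconstant and suitably normalized, and $a<b$ are the extreme values of $e^f$, then
\[
|z_1|^2=e^{2at}(1-ae^{-f}),\qquad |z_2|^2=e^{2bt}(be^{-f}-1)
\]
for a biholomorphism $(z_1,z_2)$ onto $\C^2\setminus\{0\}$. This takes the place of the theorems of Bogomolov and Kodaira. Third, we give the solitons by a formula, (\ref{f:model}), which is visibly smooth on $\C^2\setminus\{0\}$ and can be checked by differentiation. The local computation, the coordinates and this form of the metric are the new ingredients.

\begin{rmk}
Up to scale, the metrics (\ref{f:model}) are those of \cite{SU}, whose function $k$ is our $p^2$. We express them through the identification of $\C^2\setminus\{0\}$ with $\R\times S^3$ used by Gauduchon--Ornea \cite{GO}. Their $S^3$ factor is known in physics as the marginally deformed $SU(2)$ Wess--Zumino--Witten background \cite{GK,HS}, and the corresponding warped product equations are also integrated in \cite{PC}.
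\end{rmk}

Section \ref{s:background} collects standard formulas. Section \ref{s:class} treats non-K\"ahler solitons. Section \ref{s:existence} constructs the examples and completes the proof of Theorem \ref{t:main}.

\section{Background}\label{s:background}

Manifolds are connected, $\Delta=\tr\N^2$, and the metric is used to identify vectors with $1$-forms. On a Hermitian surface we set $\omega=g(J\cdot,\cdot)$ and $d^c=\sqrt{-1}(\delb-\del)$, so that $d^ch=Jdh$ for functions. The Lee form is defined by $d\omega=\theta\wedge\omega$, and it vanishes exactly when $g$ is K\"ahler. In a unitary frame one checks that $1$-forms satisfy
\begin{equation}\label{f:algebra}
*\xi=J\xi\wedge\omega,\qquad \xi\wedge\eta\wedge\omega=\IP{J\xi,\eta}\,dV.
\end{equation}
Hence $H=J\theta\wedge\omega=*\theta$, so $g$ is pluriclosed if and only if $d^*\theta=0$. It also follows that
\begin{align}
\tfrac14H^2&=\tfrac12\left(|\theta|^2g-\theta\otimes\theta\right),\label{f:H2}\\
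dd^ch\wedge\omega&=\left(\Delta h-\IP{\theta,dh}\right)dV.\label{f:ddc}
\end{align}

We will use the canonical Weyl connection
\[
D_XY=\N_XY-\tfrac12\big(\theta(X)Y+\theta(Y)X-g(X,Y)\theta\big).
\]
It is torsion-free and $Dg=\theta\otimes g$. Also $DJ=0$. Indeed, if $dh=-\theta$ at a point, then at that point $d(e^h\omega)=0$ and $D$ is the Levi-Civita connection of $e^hg$. The next fact is classical (cf.\ \cite{GI,V}).

\begin{lemma}\label{l:weyl}
On a Hermitian surface, the tensor $\Rc+\frac12L_\theta g+\frac12\theta\otimes\theta$ is $J$-invariant.
\end{lemma}

\begin{proof}
Up to a multiple of $g$, this is the symmetric part of the Ricci tensor of $D$, by the same computation as for a conformal change of metric. Let $R$ be the curvature of $D$ and fix $Y\in T^{0,1}$. We must show that $X\mapsto R(X,Y)Y$ has trace zero. Since $R$ preserves types, this map takes values in $T^{0,1}$, and we may restrict to $X\in T^{0,1}$.

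For $Z\in T^{1,0}$, the $(1,0)$ part of the first Bianchi identity gives $R(X,Y)Z=0$. From $Dg=\theta\otimes g$ we have
\[
g(R(X,Y)Y,Z)+g(Y,R(X,Y)Z)=-d\theta(X,Y)\,g(Y,Z).
\]
Thus $R(X,Y)Y=-d\theta(X,Y)Y$, and the trace is $-d\theta(Y,Y)=0$.
\end{proof}

We also need two Riemannian facts about $E=\Rc+\N^2f$. The first is the weighted Bochner formula (\cite{L} \S2). On a compact manifold, each class in $H^1(M,\R)$ contains a form $\eta$ with $d^*(e^{-f}\eta)=0$, and this form satisfies
\begin{equation}\label{f:bochner}
\int_M\left(|\N\eta|^2+E(\eta,\eta)\right)e^{-f}dV=0.
\end{equation}
For the second, the contracted Bianchi identity and $\divg\N^2f=d\Delta f+\Rc(\N f,\cdot)$ give
\[
2\divg E-2E(\N f,\cdot)=d\left(\tr E+\Delta f-|\N f|^2\right).
\]
So if $E=\mu g$ for a function $\mu$ in dimension $n$, then
\begin{equation}\label{f:bianchi}
d\left(\Delta f-|\N f|^2+(n-2)\mu\right)=-2\mu\,df.
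\end{equation}

\section{Classification of non-K\"ahler solitons}\label{s:class}

\subsection{Basic definitions}

\begin{defn}\label{d:soliton}
A \emph{pluriclosed soliton} is a pluriclosed metric $g$ together with a smooth function $f$ satisfying (\ref{f:soliton}) for some $\lambda\in\R$.
\end{defn}

\begin{defn}
A \emph{Hopf surface} is a compact complex surface with universal cover $\C^2\setminus\{0\}$. It has \emph{class $1$} if, in suitable coordinates, a subgroup of finite index in the deck group is generated by
\[
\gamma(z_1,z_2)=(\alpha z_1,\beta z_2),\qquad 0<|\beta|\le|\alpha|<1.
\]
\end{defn}

A Hopf surface in this sense is minimal, since a rational curve would lift to $\C^2\setminus\{0\}$. The next lemma shows in particular that for $\lambda=0$ our soliton equations are those of \cite{S}, up to the sign of $f$.

\begin{lemma}\label{l:torsion}
Let $(g,f)$ be a soliton on a compact surface. If $\lambda<0$, then $\theta=0$. If $\lambda=0$, then $d^*H+i_{\N f}H=0$, which is equivalent to $d(e^{-f}\theta)=0$.
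\end{lemma}

\begin{proof}
We have $d^*H+i_{\N f}H=e^fd^*(e^{-f}H)=e^f*d(e^{-f}\theta)$. Pairing the second equation of (\ref{f:soliton}) with $e^{-f}H$ therefore gives
\[
\int_M|d(e^{-f}\theta)|^2e^fdV=2\lambda\int_M|\theta|^2e^{-f}dV.\qedhere
\]
\end{proof}

\subsection{The first Betti number}

As in \cite{S}, consider the vector field $V=\theta-\N f$. By (\ref{f:H2}), the first soliton equation makes $\Rc+\N^2f+\frac12\theta\otimes\theta$ a multiple of $g$. Subtracting this from the tensor in Lemma \ref{l:weyl}, we find that
\begin{equation}\label{f:LVg}
L_Vg\ \text{ is $J$-invariant.}
\end{equation}
The following consequence replaces the appeal to Pontecorvo's theorem in \cite{S}.

\begin{lemma}\label{l:dichotomy}
For a soliton on a complex surface, at least one of the forms $d\theta$ and $d(e^{-f}\theta)$ has type $(1,1)$ everywhere.
\end{lemma}

\begin{proof}
Let $\tau=\theta^{0,1}$. We must show that $\delb\tau\equiv0$ or $\delb(e^{-f}\tau)\equiv0$. In a holomorphic coordinate ball write $V^{1,0}=Z^i\del_i$ and $\nu_i=g_{i\bar j}\,d\bar z^j$. Then $\nu_1,\nu_2$ frame $\Lambda^{0,1}$, and $\omega=\sqrt{-1}\,dz^i\wedge\nu_i$. The definitions of $\theta$ and $V$ become
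\begin{equation}\label{f:frame}
\delb\nu_i=\tau\wedge\nu_i,\qquad Z^i\nu_i=\tau-\delb f.
\end{equation}
The $(0,2)$ part of $L_Vg$ is $\delb Z^i\otimes\nu_i+\nu_i\otimes\delb Z^i$. It vanishes by (\ref{f:LVg}), so there is a function $u$ with
\[
\delb Z^1=u\,\nu_2,\qquad \delb Z^2=-u\,\nu_1.
\]
Applying $\delb$ gives $(\delb u+u\tau)\wedge\nu_i=0$ for $i=1,2$, that is, $\delb u=-u\tau$. Applying $\delb$ to this equation, and to the second equation of (\ref{f:frame}), we obtain
\begin{equation}\label{f:u}
u\,\delb\tau=0,\qquad e^f\,\delb(e^{-f}\tau)=-2u\,\nu_1\wedge\nu_2.
\end{equation}

A complex line meets the ball in a disc. There we can write $\tau=\delb h$, and then $e^hu$ is holomorphic on the disc. Hence if $u$ vanishes near a point, it vanishes on every line through that point, and so on the whole ball. The interior of the zero set of $\delb(e^{-f}\tau)$ is therefore closed in $M$. If it is all of $M$, we are done. If it is empty, then $\delb\tau$ vanishes on a dense set by (\ref{f:u}), and hence everywhere.
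\end{proof}

The next step adapts a standard argument from the theory of surfaces (cf.\ \cite{B}).

\begin{prop}\label{p:b1}
If a compact surface carries a soliton with $\theta\not\equiv0$, then $b_1(M)>0$.
\end{prop}

\begin{proof}
Choose $v\in\{1,e^{-f}\}$ such that $d(v\theta)$ has type $(1,1)$. By Stokes' theorem,
\[
\int_M d(v\theta)\wedge\omega=\int_Mv\,\theta\wedge\theta\wedge\omega=0.
\]
Since $d^*\theta=0$, the operator in (\ref{f:ddc}) has adjoint $\Delta+\IP{\theta,d\,\cdot\,}$, whose kernel consists of the constants. So we can solve $dd^ch\wedge\omega=d(v\theta)\wedge\omega$ for $h$. Put $\xi=v\theta-d^ch$. Then $d\xi$ is a primitive $(1,1)$-form, hence anti-self-dual, and
\[
\int_M|d\xi|^2dV=-\int_Md\xi\wedge d\xi=0.
\]
Thus $\xi$ is closed. By (\ref{f:algebra}), $\int_M\IP{d^ch,\theta}dV=\int_Mdh\wedge d\omega=0$, so
\[
\int_M\IP{\xi,\theta}\,dV=\int_Mv|\theta|^2dV>0.
\]
As $\theta$ is coclosed, $\xi$ is not exact.
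\end{proof}

\begin{rmk}
In \cite{S} the soliton equations are displayed only for $\lambda=0$. If one prefers to impose $d^*H+i_{\N f}H=0$ as the second equation for every $\lambda$, one obtains a special case of Definition \ref{d:soliton}. Indeed, (\ref{f:u}) uses only the first equation, and it then shows that $V$ is holomorphic. By (\cite{ST} Theorem 6.5), pluriclosed flow satisfies
\[
\del_tg=-\Rc+\tfrac14H^2-\tfrac12L_\theta g,\qquad \del_tH=-\tfrac12dd^*H-\tfrac12L_\theta H.
\]
At time zero the first of these reads $\del_t\omega=-\lambda\omega-\frac12L_V\omega$. Applying $d^c$ and comparing with the second gives (\ref{f:soliton}). This remark is not used below.
\end{rmk}

\subsection{Splitting of the universal cover}

For $\lambda=0$, the Bochner argument below is that of \cite{ZZ}; see also \cite{S2}, and \cite{GI} for constant $f$. The diameter bound is the usual variant of Myers' theorem (cf.\ \cite{FG}).

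\begin{prop}\label{p:split}
Let $(g,f)$ be a soliton on a compact surface with $\theta\not\equiv0$. Then $\lambda=0$, and the universal cover $\widetilde M$ is a product $(\R\times N,dt^2+g_N)$ with $N$ compact. After adding a constant to $f$, the function $w=e^f$ is independent of $t$ and
\begin{equation}\label{f:split}
\theta=-2w\,dt,\qquad \Rc_N+\N^2f=2w^2g_N.
\end{equation}
\end{prop}

\begin{proof}
By Lemma \ref{l:torsion}, $\lambda\ge0$. By Proposition \ref{p:b1} there is a closed $1$-form $\eta\not\equiv0$ with $d^*(e^{-f}\eta)=0$. Formulas (\ref{f:H2}) and (\ref{f:bochner}) give
\[
\int_M\left(|\N\eta|^2+\lambda|\eta|^2+\tfrac12|\theta\wedge\eta|^2\right)e^{-f}dV=0.
\]
So $\lambda=0$, the form $\eta$ is parallel, say of unit length, and $\theta=k\eta$ for a function $k$. Since $e^{-f}\eta$ and $k\eta$ are coclosed, $df$ and $dk$ are orthogonal to $\eta$. On the other hand, $d(e^{-f}k)\wedge\eta=0$ by Lemma \ref{l:torsion}. Hence $e^{-f}k$ is a nonzero constant. We make it $-2$ by shifting $f$ and choosing the sign of $\eta$. On $\widetilde M$ we have $\eta=dt$, and the flow of the parallel field $\N t$ gives the product structure. Now (\ref{f:split}) follows from (\ref{f:soliton}) and (\ref{f:H2}).

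Consider a minimizing unit speed geodesic $c:[0,\ell]\to N$. The second variation formula, (\ref{f:split}), and an integration by parts in the term $(f\circ c)''$ give
\[
\frac{\pi^2}{\ell}\ \ge\ \int_0^\ell\sin^2\Big(\frac{\pi s}{\ell}\Big)\Rc_N(c',c')\,ds\ \ge\ \ell\min_Mw^2-2\max_M|\N f|.
\]
Thus $\ell$ is bounded, and the complete manifold $N$ is compact.
\end{proof}

\subsection{Holomorphic coordinates}

We remain in the setting of Proposition \ref{p:split}, and put
\[
T=\del_t,\qquad Q=\{T,JT\}^\perp,\qquad a=\min w,\qquad b=\max w.
\]
As for Ricci solitons on Riemann surfaces, and for the invariant solitons of \cite{S}, the point is that the Hessian of $f$ on the plane $Q$ is pure trace. That $T$ is holomorphic is also shown in \cite{ZZ}.

\begin{lemma}\label{l:potential}
The field $T$ is real holomorphic, $\N f$ lies in $Q$, and $\N^2f=\frac12(\Delta f)g$ on $Q$. If $a<b$, then
\begin{equation}\label{f:potential}
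|\N f|^2=4(w-a)(b-w),\qquad \Delta f=4w(a+b-2w).
\end{equation}
\end{lemma}

\begin{proof}
Since $T$ is parallel and $D_T=\N_T+w\,\mathrm{Id}$, we have $L_TJ=\N_TJ=D_TJ=0$. By (\ref{f:algebra}),
\[
0=dd\omega=d\theta\wedge\omega=2\,dw(JT)\,dV,
\]
so $\N f\in Q$. By (\ref{f:LVg}), the tensor
\[
-\tfrac12L_Vg=\N^2f+dw\otimes dt+dt\otimes dw
\]
is $J$-invariant. As $\N^2f(T,\cdot)=0$, this gives $\N^2f(JT,X)=-dw(JX)$, which vanishes for $X=JT$ and for $X=\N f$. It also shows that $\N^2f$ is a multiple of $g$ on $Q$, and taking the trace identifies the multiple as $\frac12\Delta f$. Consequently
\[
d|\N f|^2=2\N^2f(\N f,\cdot)=\Delta f\,df.
\]
Next, (\ref{f:bianchi}) on $N$ with $\mu=2w^2$ shows that
\[
\Delta f-|\N f|^2+4w^2=C
\]
is constant. By these two equations, $w^{-1}(|\N f|^2+4w^2+C)$ has zero differential. Thus $|\N f|^2=-4w^2+C'w-C$ for a constant $C'$. Both $a$ and $b$ are roots of this quadratic. If $a<b$, this gives $C=4ab$ and (\ref{f:potential}).
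\end{proof}

\begin{prop}\label{p:hopf}
A compact surface carrying a soliton with $\theta\not\equiv0$ is a Hopf surface of class $1$.
\end{prop}

\begin{proof}
Each deck transformation preserves $w$ and shifts $t$ by a constant. The action is properly discontinuous and both $M$ and $N$ are compact, so the shift homomorphism has finite kernel and infinite cyclic image. Hence any deck transformation $\gamma$ with shift $\kappa<0$ generates a subgroup of finite index. We will identify $\widetilde M$ with $\C^2\setminus\{0\}$ so that $\gamma$ is diagonal, with eigenvalues of moduli $e^{a\kappa}$ and $e^{b\kappa}$.

The case $a=b$ is well known (cf.\ \cite{GI,ZZ}). Here $N$ is a simply connected Einstein $3$-manifold, hence the round sphere of radius $1/a$. So $(\widetilde M,e^{2at}g)$ is flat $\R^4\setminus\{0\}$. This metric is K\"ahler by (\ref{f:split}), so $J$ is a constant complex structure. Then $\gamma\in e^{a\kappa}U(2)$, and we diagonalize it.

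Now let $a<b$, and define smooth nonnegative functions
\[
h_1=e^{2at}\Big(1-\frac aw\Big),\qquad h_2=e^{2bt}\Big(\frac bw-1\Big).
\]

\emph{Step 1: $\log h_i$ is pluriharmonic where $h_i>0$.} Let $F=\log h_1$, so that $dF=2a\,dt+\frac{a}{w-a}df$. Since $T$ is holomorphic, Cartan's formula gives
\[
i_Tdd^cF=d^c\big(dF(T)\big)+d\big(dF(JT)\big)=0.
\]
The $(1,1)$-form $dd^cF$ is therefore a multiple of the area form of $Q$. By (\ref{f:ddc}) and (\ref{f:potential}), the multiple is
\[
\Delta F-\IP{\theta,dF}=\frac{a\,\Delta f}{w-a}-\frac{aw\,|\N f|^2}{(w-a)^2}+4aw
=4aw\left(\frac{(a+b-2w)-(b-w)}{w-a}+1\right)=0.
\]
Interchanging $a$ and $b$ gives the claim for $h_2$.

\emph{Step 2: $h_i=|z_i|^2$ for a holomorphic function $z_i$ on $\widetilde M$.} By Step 1 this holds locally where $h_i>0$. At a zero of $h_1$, center holomorphic coordinates $(x,y)$ with $T^{1,0}=\del_y$. Then $w$ depends only on $x$. It has a nondegenerate minimum at $x=0$, because there $\N^2f=2a(b-a)g$ on $Q$. So near this point $\log(h_1/|x|^2)$ is bounded and pluriharmonic off $\{x=0\}$. By the removable singularity theorem it extends pluriharmonically, and $h_1=|xe^{\chi}|^2$ with $\chi$ holomorphic. The zeros of $h_2$ are nondegenerate maxima of $w$ along $Q$ and are treated in the same way. Two local solutions of $|z|^2=h_i$ on a connected open set differ by a constant factor. Since $\widetilde M$ is simply connected, a local solution continues to a global one.

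\emph{Step 3: $z=(z_1,z_2)$ is a biholomorphism onto $\C^2\setminus\{0\}$.} The identity
\[
b\,e^{-2at}|z_1|^2+a\,e^{-2bt}|z_2|^2=b-a
\]
shows that $z$ omits the origin, and that $t$ is bounded on the preimage of each compact subset of $\C^2\setminus\{0\}$. As $N$ is compact, $z$ is proper. Away from the zeros of $z_1$ and $z_2$ respectively,
\[
\frac{dz_1}{az_1}=2\,\del t+\frac{\del f}{w-a},\qquad \frac{dz_2}{bz_2}=2\,\del t+\frac{\del f}{w-b}.
\]
Where $a<w<b$ these forms are independent, because $\N f$ is a nonzero vector in $Q$. Where $w=a$, Step 2 gives $dz_1\neq0$ and $dz_1(T)=0$, while $dz_2(T)=bz_2\ne0$. The case $w=b$ is symmetric. So $z$ is a proper local biholomorphism, hence a covering, and $\C^2\setminus\{0\}$ is simply connected.

Finally, $|z_1\circ\gamma|=e^{a\kappa}|z_1|$ and $|z_2\circ\gamma|=e^{b\kappa}|z_2|$. Thus $\gamma$ multiplies each $z_i$ by a constant of the required modulus.
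\end{proof}

\section{Existence proofs}\label{s:existence}

\subsection{Solutions in closed form}

Fix $0<a\le b$. The map
\[
(t,\zeta)\mapsto(z_1,z_2)=(e^{at}\zeta_1,e^{bt}\zeta_2)
\]
is a diffeomorphism from $\R\times S^3$ to $\C^2\setminus\{0\}$. Set $\sigma=a|\zeta_1|^2+b|\zeta_2|^2$, and define a smooth Hermitian metric and a smooth function by
\begin{equation}\label{f:model}
g=\frac1\sigma\left(\frac{|dz_1|^2}{a\,e^{2at}}+\frac{|dz_2|^2}{b\,e^{2bt}}\right),\qquad e^f=w=\frac{ab}{\sigma}.
\end{equation}
Both are invariant under the group $G_{a,b}$ of diagonal matrices whose entries have moduli $(e^{a\kappa},e^{b\kappa})$ for some $\kappa\in\R$. If $a=b$, then $f$ is constant and $g=|dz|^2/(a^2|z|^2)$ is invariant under all of $\R_{>0}\cdot U(2)$.

\begin{prop}\label{p:model}
The pair (\ref{f:model}) is a steady pluriclosed soliton, with $\theta=-2w\,dt$.
\end{prop}

\begin{proof}
By continuity we may work where $z_1z_2\neq0$. Introduce coordinates $(r,\varphi,\psi)$ and functions $p,q$ of $r$ by
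\[
\zeta=\big(e^{\sqrt{-1}a\varphi}\sin s,\ e^{\sqrt{-1}b\psi}\cos s\big),\quad s=\sqrt{ab}\,r,\qquad
p=\sqrt{a/\sigma}\,\sin s,\quad q=\sqrt{b/\sigma}\,\cos s.
\]
Then $p^2+q^2=1$, $p/q=\sqrt{a/b}\,\tan s$ and $w=bp^2+aq^2$. Differentiating these relations in $r$ gives
\begin{equation}\label{f:pq}
p'=wq,\qquad q'=-wp,\qquad f'=2(b-a)pq.
\end{equation}
The metric is the sum of the squared moduli of the $(1,0)$-forms
\[
\frac{p\,dz_1}{az_1}=p\,dt+q\,dr+\sqrt{-1}\,p\,d\varphi,\qquad
\frac{q\,dz_2}{bz_2}=q\,dt-p\,dr+\sqrt{-1}\,q\,d\psi.
\]
Therefore
\begin{align*}
g&=dt^2+dr^2+p^2d\varphi^2+q^2d\psi^2,\\
\omega&=dt\wedge(p^2d\varphi+q^2d\psi)+pq\,dr\wedge(d\varphi-d\psi).
\end{align*}
By (\ref{f:pq}),
\[
d\omega=-2wpq\,dt\wedge dr\wedge(d\varphi-d\psi)=-2w\,dt\wedge\omega.
\]
So $\theta=-2w\,dt$. This form is coclosed, so $g$ is pluriclosed. Also $e^{-f}\theta$ is closed, so $d^*H+i_{\N f}H=0$.

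By the standard formulas for a doubly warped product, $\Rc+\N^2f$ is diagonal in the orthonormal frame $\del_t,\del_r,p^{-1}\del_\varphi,q^{-1}\del_\psi$, with entries
\[
0,\qquad f''-\frac{p''}p-\frac{q''}q,\qquad \frac{f'p'-p''}p-\frac{p'q'}{pq},\qquad \frac{f'q'-q''}q-\frac{p'q'}{pq}.
\]
From (\ref{f:pq}) we have
\[
p''=f'p'-w^2p,\qquad q''=f'q'-w^2q,\qquad p'q'=-w^2pq,\qquad f''=f'\Big(\frac{p'}p+\frac{q'}q\Big).
\]
So the last three entries all equal $2w^2$. Thus $\Rc+\N^2f=2w^2(g-dt^2)$, which is $\frac14H^2$ by (\ref{f:H2}).
\end{proof}

\subsection{Quotients}

To reach the secondary Hopf surfaces we linearize the deck group by H.~Cartan's averaging trick.

\begin{lemma}\label{l:group}
Let $\Gamma$ be the deck group of a Hopf surface of class $1$. After a holomorphic change of coordinates, $\Gamma\subset\R_{>0}\cdot U(2)$ if $|\alpha|=|\beta|$, and otherwise $\Gamma\subset G_{a,b}$ for some $a<b$.
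\end{lemma}

\begin{proof}
Replace $\gamma$ by a power so that $\IP\gamma$ is normal in $\Gamma$, and put $a=-\log|\alpha|$ and $b=-\log|\beta|$. By Hartogs' theorem each $F\in\Gamma$ extends to an automorphism of $\C^2$ fixing $0$. We have $F\gamma F^{-1}=\gamma^{\pm1}$, and the Jacobian determinant at $0$ forces the plus sign. So $F$ commutes with $\gamma$. Hence a monomial $z_1^jz_2^k$ can occur in the first component of $F$ only if $ja+kb=a$, and in the second only if $ja+kb=b$.

If $a=b$, then $\Gamma$ is linear. The Hermitian form $\sum|\det F|^{-1}|Fz|^2$, summed over $\Gamma/\IP\gamma$, is well defined, and $\Gamma$ preserves it up to scale. We take unitary coordinates for this form.

If $a<b$, then $F(z)=(c_1z_1,c_2z_2+c_3z_1^{b/a})$, with $c_3=0$ unless $b/a$ is an integer. The map $(dF_0)^{-1}\circ F$ depends only on the class of $F$ in $\Gamma/\IP\gamma$. Its average $\Phi$ over this finite group has the form $(z_1,z_2+cz_1^{b/a})$, so it is an automorphism of $\C^2\setminus\{0\}$. It satisfies $\Phi\circ F=dF_0\circ\Phi$ for all $F\in\Gamma$. In the coordinates $\Phi$ the group is thus diagonal, and $\gamma$ is unchanged. Each element has a positive power in $\IP\gamma$, and so lies in $G_{a,b}$.
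\end{proof}

\subsection{Main proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
If $g$ is not K\"ahler, then $\lambda=0$ by Proposition \ref{p:split}, and $M$ is a minimal Hopf surface by Proposition \ref{p:hopf}. This is case (3b).

If $g$ is K\"ahler, then $\Rc+\N^2f=\lambda g$, which proves (2). For $\lambda\le0$ we recall the usual argument that $f$ is constant. By (\ref{f:bianchi}), $\Delta f-|\N f|^2+2\lambda f=C$ is constant. Evaluating at the extrema of $f$ gives $2\lambda\min f\le C\le2\lambda\max f$. If $\lambda<0$, this makes $f$ constant. If $\lambda=0$, it gives $\Delta f=|\N f|^2$, and integration makes $f$ constant. So $g$ is K\"ahler--Einstein. This proves (3a), and also (1), since by Calabi's uniqueness theorem there is at most one such metric for each $\lambda<0$.

Finally, by Lemma \ref{l:group} the deck group of any Hopf surface of class $1$ preserves one of the pairs (\ref{f:model}). By Proposition \ref{p:model} this pair descends to a steady pluriclosed soliton whose torsion vanishes nowhere.
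\end{proof}

\begin{rmk}\label{r:nontrivial}
The potential just constructed is nonconstant when $|\alpha|\ne|\beta|$. When $|\alpha|=|\beta|$, every soliton has constant potential. Indeed, if $f$ is nonconstant, the proof of Proposition \ref{p:hopf} shows that each deck transformation of infinite order has eigenvalues of different moduli at the origin. By Hartogs' theorem these eigenvalues do not depend on the coordinates.
\end{rmk}

\end{document}
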